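\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dg}{\,\mathrm d\gamma_N}
\newcommand{\di}{\,\mathrm d}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title{A Talenti comparison on the Kohler-Jobin half-space\\ for the $p$-Laplace operator in the Gauss space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gaussian Kohler-Jobin inequality is strengthened to a comparison principle. Solutions of Dirichlet problems for the Gaussian $p$-Laplacian are shown to be less concentrated than the solution with rearranged datum in the half-space having the same generalized torsional rigidity, rather than the same measure. This holds for every $p>1$, every value of the parameter below the first eigenvalue, and every datum. The exact range of exponents and the cases of equality are determined.
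\end{abstract}

\section{Introduction}

Let $p>1$, let $\phi_N(x)=(2\pi)^{-N/2}e^{-|x|^2/2}$ be the density of the Gauss measure $\gamma_N$, and let $\Omega\subset\R^N$ be a nonempty open set with $\gamma_N(\Omega)<1$. We are concerned with the problem
\begin{equation}\label{P}
\begin{cases}
-\dive(\phi_N|Du|^{p-2}Du)=(\alpha|u|^{p-2}u+f)\,\phi_N&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $f\in L^{p'}(\Omega,\phi_N)$, and $\alpha$ is any real number smaller than the first eigenvalue
\[
\lambda_1(\Omega)=\min\Big\{\int_\Omega|Dw|^p\dg:\ w\in W^{1,p}_0(\Omega,\phi_N),\ \int_\Omega|w|^p\dg=1\Big\}.
\]
The solution $v$ for $f\equiv1$ is the generalized torsion function, and
\begin{equation}\label{Q}
Q_p(\alpha,\Omega)=\sup_{w\in W^{1,p}_0(\Omega,\phi_N)}\int_\Omega\big(-|Dw|^p+\alpha|w|^p+pw\big)\dg=(p-1)\int_\Omega v\dg
\end{equation}
is the generalized torsional rigidity, a notion which goes back to Bandle \cite{Ba}.

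In Euclidean space Kohler-Jobin \cite{KJ1,KJ2} proved that, for a given torsional rigidity, the first eigenvalue of the Laplacian is smallest on the ball. Extensions to the $p$-Laplacian are in \cite{Br,CFMW2}. A quantitative form and a new proof of the linear result appeared recently in \cite{Am,Vi}. In the Gauss space the case $p=2$, $\alpha=0$ is due to Herscovici and Livshyts \cite{HL}. Chiacchio, Ferone, Mercaldo and Wang \cite[Theorem 5.1]{CFMW} then proved, for all $p$ and $\alpha$, that
\begin{equation}\label{KJ}
\lambda_1(\Omega)\ge\lambda_1(H)\qquad\text{if $H$ is a half-space with }Q_p(\alpha,H)=Q_p(\alpha,\Omega).
\end{equation}
They left the equality case open.

A second line of work, initiated by Talenti \cite{Ta}, estimates solutions with arbitrary data by means of a symmetrized problem. See \cite{ALT} for mass concentration comparisons and \cite{BBMP,BS} for weighted settings. In the Gauss space the symmetrized problem is posed in the half-space $\Omega^\sharp$ with the same \emph{measure} as $\Omega$. This half-space contains $H$ and may be much larger. If $\alpha\ge\lambda_1(\Omega^\sharp)$, the problem in $\Omega^\sharp$ is not even coercive.

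We show that the smaller half-space $H$ already controls every solution. Let $\bar u$ solve \eqref{P} in $H$ with the rearranged datum $f^\sharp$, and put
\begin{equation}\label{m0}
m_0=\begin{cases}p-1&\text{if $\alpha<0$ and $p>2$},\\ 1&\text{otherwise}.\end{cases}
\end{equation}
Our main result, Theorem \ref{main}, states that the decreasing rearrangements satisfy
\begin{equation}\label{C}
\int_0^s(u^*)^m\di\sigma\le\int_0^s(\bar u^*)^m\di\sigma\qquad\text{for all }s\in(0,1]\text{ and }m\ge m_0 .
\end{equation}
For every $p$ and $\alpha$ the threshold $m_0$ is optimal. Equality of the $L^m$ norms for one $m>m_0$ forces $\Omega$ to be a half-space. Inequality \eqref{KJ}, together with its equality case, follows from the single choice $f=(\lambda_1(\Omega)-\alpha)u_1^{p-1}$, where $u_1$ is a first eigenfunction.

The closest earlier result is \cite[Theorem 4.1]{CFMW}, which is \eqref{C} for $f\equiv1$. When $p=2$ one can pass from that datum to the others through the identity $\int u\dg=\int fv\dg$. No such duality exists for $p\ne2$, and we proceed differently. As in Kohler-Jobin's modified torsional rigidity \cite{KJ2,Br}, we test \eqref{Q} with functions of $|u|$. This associates with $u$ a finite chain of nonlinear resistances whose torsional rigidity is at most that of $\Omega$. We then move resistance from the last link of the chain to the inner ones, without increasing the torsional rigidity, until the chain describes a half-space. The central point, Proposition \ref{key}, is that this operation makes the solution more concentrated.

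Section \ref{s2} fixes the notation and recalls known facts. Chains are studied in Section \ref{s3} and related to problem \eqref{P} in Section \ref{s4}. Section \ref{s5} contains the main result and its consequence \eqref{KJ}, and Section \ref{s6} the optimality of $m_0$. An auxiliary proof is given in Section \ref{s7}.

\section{Preliminary results}\label{s2}

We put $q=1/(p-1)$, so that $p'=q+1=pq$. All functions are extended by zero outside their domains.

\subsection{Symmetrization with respect to Gauss measure}

Let $k(t)=\gamma_N(\{x_1<t\})$ and $I=k'\circ k^{-1}$. We write $H(c)=\{x:k(x_1)<c\}$ for the half-space of measure $c$, and $\Omega^\sharp=H(\gamma_N(\Omega))$. The decreasing rearrangement of $|w|$ with respect to $\gamma_N$ is denoted by $w^*$. It is defined on $(0,1)$, and $w^\sharp(x)=w^*(k(x_1))$.

For $c<1$ let $X_c$ be the space of locally absolutely continuous functions $\psi$ on $(0,1)$ which vanish on $[c,1)$ and satisfy
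\[
\mathcal E(\psi)=\int_0^1I^p|\psi'|^p\di s<\infty .
\]
The map $\psi\mapsto\psi(k(x_1))$ identifies $X_c$ with the elements of $W^{1,p}_0(H(c),\phi_N)$ that depend only on $x_1$, and it turns $\mathcal E$ into the Dirichlet integral. By the P\'olya--Szeg\H o principle \cite{E}, if $w\in W_0^{1,p}(\Omega,\phi_N)$, then
\begin{equation}\label{PS}
w^*\in X_{\gamma_N(\Omega)},\qquad \mathcal E(w^*)\le\int_\Omega|Dw|^p\dg .
\end{equation}
We also use the Hardy--Littlewood inequality $\int|fw|\dg\le\int_0^1f^*w^*\di s$ and the compactness of the embedding of $W^{1,p}_0(\Omega,\phi_N)$ into $L^p(\Omega,\phi_N)$.

Let $\mathcal C$ be the class of functions $\Phi(t)=\varphi(t^{m_0})$, where $\varphi\in C^1([0,\infty))$ is convex and Lipschitz, $\varphi(0)=0$ and $\varphi'>0$. By the Hardy--Littlewood--P\'olya characterization of mass concentration \cite{CR}, \eqref{C} is equivalent to
\begin{equation}\label{CPhi}
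\int_0^1\Phi(u^*)\di s\le\int_0^1\Phi(\bar u^*)\di s\qquad\text{for every }\Phi\in\mathcal C .
\end{equation}

\subsection{The Dirichlet problem and the torsional rigidity}

\begin{proposition}\label{uniq}
Let $\alpha<\lambda_1(\Omega)$ and $0\le f\in L^{p'}(\Omega,\phi_N)$. The functional
\[
J(w)=\int_\Omega\big(-|Dw|^p+\alpha|w|^p+pfw\big)\dg
\]
has exactly one nonnegative maximizer in $W^{1,p}_0(\Omega,\phi_N)$. This maximizer solves \eqref{P}, and it is nondecreasing with respect to $\Omega$ and to $f$.
\end{proposition}

The proof is in Section \ref{s7}. In what follows, $\bar u$ is this maximizer for the half-space $H$ and the datum $f^\sharp$. By \eqref{PS} and uniqueness, $\bar u=\bar u^\sharp$. For the same reason, on any half-space $H(c)$ with datum $f^\sharp$ or $1$, the supremum of $J$ can be computed on $X_c$.

The next facts are taken from \cite[Propositions 2.2, 3.1, 3.3, 3.4, 3.5]{CFMW}.

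\begin{proposition}\label{known}
$Q_p(\alpha,\Omega)$ is finite if and only if $\alpha<\lambda_1(\Omega)$. The map $c\mapsto\lambda_1(H(c))$ is continuous and decreasing, and $c\mapsto Q_p(\alpha,H(c))$ is strictly increasing where it is finite. If $\alpha<0$, the latter tends to $(p-1)|\alpha|^{-q}$ as $c\to1$. If $\alpha<\lambda_1(\Omega)$, there is a unique $a\le\gamma_N(\Omega)$ such that $Q_p(\alpha,H(a))=Q_p(\alpha,\Omega)$.
\end{proposition}

From now on $H=H(a)$. In particular $\alpha<\lambda_1(H)$.

Our estimate covers more general operators than the one in \eqref{P}. We call $u\in W^{1,p}_0(\Omega,\phi_N)$ a \emph{solution with datum} $f$ if there is a field $\mathbf A\in L^{p'}(\Omega,\phi_N)^N$ such that $\mathbf A\cdot Du\ge|Du|^p$ a.e. and
\begin{equation}\label{weak}
\int_\Omega\mathbf A\cdot Dw\dg=\int_\Omega(\alpha|u|^{p-2}u+f)\,w\dg\qquad\text{for all }w\in W^{1,p}_0(\Omega,\phi_N).
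\end{equation}
Problem \eqref{P} corresponds to $\mathbf A=|Du|^{p-2}Du$.

\section{A discrete torsional rigidity}\label{s3}

Fix a partition $0=s_0<s_1<\dots<s_{n+1}=b<1$ and put $\ell_i=s_i-s_{i-1}$. For a vector $\psi=(\psi_1,\dots,\psi_n)$ we set $\psi_{n+1}=0$. We identify $\psi$ with the step function equal to $\psi_i$ on $(s_{i-1},s_i]$ and to $0$ on $(s_n,1)$.

A \emph{chain} is a vector $r\in[0,\infty)^n$. We say that $\psi$ is admissible for $r$ if $\psi_i=\psi_{i+1}$ whenever $r_i=0$. For admissible $\psi$ and $f\in\R^n$ let
\[
\mathcal E_r(\psi)=\sum_{r_i>0}r_i^{1-p}|\psi_i-\psi_{i+1}|^p,\qquad
J_{r,f}(\psi)=-\mathcal E_r(\psi)+\sum_{i=1}^n\ell_i\big(\alpha|\psi_i|^p+pf_i\psi_i\big).
\]
The torsional rigidity of the chain is $Q(r)=\sup J_{r,1}$. The Euler equations of $J_{r,f}$ are
\begin{equation}\label{EL}
z_i-z_{i+1}=r_i|F_i|^{q-1}F_i,\qquad F_i=\sum_{j\le i}\ell_j\big(f_j+\alpha|z_j|^{p-2}z_j\big),\qquad 1\le i\le n.
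\end{equation}

\begin{proposition}\label{basic}
The function $Q$ is lower semicontinuous, and $\mathcal U=\{Q<\infty\}$ is open in $[0,\infty)^n$. If $r\in\mathcal U$ and $f_1\ge\dots\ge f_n>0$, then $J_{r,f}$ has a unique maximizer $z=z[r]$. It is the only nonnegative solution of \eqref{EL}, it depends continuously on $r$, and $F_i>0$ for all $i$.
\end{proposition}

\begin{proof}
Write $\psi_i=\sum_{j\ge i}r_j^{1/p'}\zeta_j$ and replace $\mathcal E_r(\psi)$ by $\sum|\zeta_j|^p$. The supremum is unchanged, and the functional becomes continuous in $(r,\zeta)$. Hence $Q$ is lower semicontinuous.

Moreover, $Q(r)<\infty$ if and only if $\sum|\zeta_j|^p>\alpha\sum\ell_i|\psi_i|^p$ for all $\zeta\neq0$. Indeed, if some $\zeta$ violates this inequality, then so does $(|\zeta_j|)_j$, and its multiples give $Q(r)=\infty$. The condition is open and yields coercivity, locally uniformly in $r$. So maximizers exist, and continuity will follow from uniqueness.

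Let $\alpha\ge0$. A maximizer has $\zeta\ge0$, and every nonnegative solution of \eqref{EL} has $F_i>0$. Suppose that two such solutions satisfy $c=\max_i\tilde F_i/F_i>1$. Then $\tilde z_j^{\,p-1}\le cz_j^{p-1}$ for all $j$. Since $f_j>0$, this gives $\tilde F_i<cF_i$ for all $i$, which is absurd. Thus the solution is unique.

Let $\alpha<0$. Uniqueness follows from strict concavity. Suppose that $i$ is the first index with $F_i\le0$. Then $z_i>0$ and $|\alpha|z_i^{p-1}\ge f_i$. By \eqref{EL}, $z_{i+1}\ge z_i$, and therefore $F_{i+1}\le F_i\le0$. Continuing in this way we reach $z_{n+1}\ge z_i>0$, a contradiction. So all $F_i$ are positive, and $z\ge0$.
\end{proof}

For $f\equiv1$ we write $v_i,G_i$ in place of $z_i,F_i$. Then $Q(r)=(p-1)\sum\ell_iv_i$, and
\begin{equation}\label{vbd}
1+\alpha v_i^{p-1}>0\qquad\text{for all }i .
\end{equation}
For $\alpha<0$ this holds because $G_1>0$ and $v_i\le v_1$.

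In the rest of the section we assume that $r\in\mathcal U$ and $r_n>0$, so that $z_1\ge\dots\ge z_n>0$. We fix $\Phi\in\mathcal C$ and put $h_i=\Phi'(z_i)>0$. The sequence $z_i^{1-m_0}h_i$ is nonincreasing. By \eqref{m0},
\begin{equation}\label{h}
h_i\text{ is nonincreasing, and so is }z_i^{2-p}h_i\text{ if }\alpha<0 .
\end{equation}

\begin{proposition}\label{deriv}
The linear system
\begin{equation}\label{adj}
P_i=\sum_{j\le i}\ell_j\big(h_j+\alpha z_j^{p-2}Y_j\big),\qquad Y_j=\sum_{l\ge j}(z_l-z_{l+1})\frac{P_l}{F_l}
\end{equation}
has a unique solution, and $P_i>0$ for all $i$. The map $z[\cdot]$ is of class $C^1$ near $r$, and
\begin{equation}\label{der}
\frac{\partial}{\partial r_i}\sum_j\ell_j\Phi(z_j)=F_i^qP_i,\qquad \frac{\partial Q}{\partial r_i}=(p-1)G_i^{p'}.
\end{equation}
\end{proposition}

\begin{proof}
Substituting $z_j=\sum_{l\ge j}r_lF_l^q$, we regard \eqref{EL} as a fixed point equation $F=\mathcal T(r,F)$. The matrix $M=\partial_F\mathcal T$ acts by $(MP)_i=\alpha\sum_{j\le i}\ell_jz_j^{p-2}Y_j$, with $Y$ defined from $P$ as in \eqref{adj}.

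If $\alpha\ge0$, then $M$ has nonnegative entries and $(MF)_i<F_i$ for all $i$. Its spectral radius is therefore less than $1$, and \eqref{adj} has a unique solution, which is positive.

If $\alpha<0$ and $P=MP$, summation by parts gives
\[
0\le\sum_l(z_l-z_{l+1})\frac{P_l^2}{F_l}=\alpha\sum_j\ell_jz_j^{p-2}Y_j^2 .
\]
Hence $Y=0$ and $P=0$, so \eqref{adj} is again uniquely solvable. Suppose that $i$ is the first index with $P_i\le0$. Then $|\alpha|Y_i\ge z_i^{2-p}h_i>0$ and $Y_{i+1}\ge Y_i$, so $P_{i+1}\le0$ by \eqref{h}. Continuing, we obtain $0=Y_{n+1}\ge Y_i>0$. Hence $P$ is positive.

In both cases the implicit function theorem applies. Denoting $\partial/\partial r_i$ by a dot, we have
\[
\dot z_j-\dot z_{j+1}=\delta_{ij}F_i^q+q(z_j-z_{j+1})\frac{\dot F_j}{F_j},\qquad
\dot F_j=\alpha(p-1)\sum_{l\le j}\ell_lz_l^{p-2}\dot z_l .
\]
Multiply the first identity by $P_j$ and sum by parts. The result is
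\[
\sum_j\ell_j\big(h_j+\alpha z_j^{p-2}Y_j\big)\dot z_j=F_i^qP_i+\alpha\sum_j\ell_jz_j^{p-2}Y_j\dot z_j ,
\]
which is the first formula in \eqref{der}. For $f\equiv1$ and $h\equiv1$, system \eqref{adj} is solved by $P=G$, $Y=v$. The same computation then gives the second formula.
\end{proof}

We now show that the last link of the chain contributes least to the concentration of $z$, in proportion to its contribution to $Q$.

\begin{proposition}\label{key}
If $f_1>\dots>f_n>0$, then
\[
\frac{F_i^qP_i}{G_i^{p'}}>\frac{F_n^qP_n}{G_n^{p'}}\qquad\text{for every }i<n .
\]
\end{proposition}

\begin{proof}
Put $\kappa_j=(G_j/F_j)^q$. Then $v_j-v_{j+1}=\kappa_j(z_j-z_{j+1})$ and $F_j^qP_j/G_j^{p'}=P_j/(F_j\kappa_j^p)$. Let $c>0$ be the minimum of these quotients. Assume by contradiction that it is attained at some $i<n$, and write $\kappa=\kappa_i$.

Let $V(t)$ and $Y(t)$ be the piecewise affine functions on $[0,z_1]$ which take the values $v_j$ and $Y_j$ at $t=z_j$, $1\le j\le n+1$. Let $y(t)=V(t)/t$. On $(z_{j+1},z_j)$ we have $V'=\kappa_j$ and $Y'=P_j/F_j\ge c\kappa_j^p$, with equality if $j=i$. Jensen's inequality gives
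\begin{equation}\label{jen}
Y(t)\ge c\,t\,y(t)^p .
\end{equation}
We shall use Young's inequality in the form
\begin{equation}\label{young}
p'\kappa x^{p-1}\le x^p+q\kappa^p\qquad(x\ge0),
\end{equation}
in which equality holds at $x=\kappa$. Define $D_0=0$ and
\[
D_j=P_j-c\,(p'\kappa G_j-q\kappa^pF_j).
\]
By \eqref{young} with $x=\kappa_j$, we have $D_j\ge P_j-c\kappa_j^pF_j\ge0$ and $D_i=0$. Therefore the quotients $d_j=(D_j-D_{j-1})/\ell_j$ satisfy
\begin{equation}\label{sign}
d_i\le0\le d_{i+1}.
\end{equation}
From \eqref{EL} and \eqref{adj} we obtain $d_j=e_j+\alpha S(z_j)$, where
\[
e_j=h_j-cp'\kappa+cq\kappa^pf_j,\qquad S(t)=t^{p-2}Y(t)-cp'\kappa V(t)^{p-1}+cq\kappa^pt^{p-1}.
\]
The sequence $e_j$ is strictly decreasing. We distinguish three cases.

\medskip\noindent\underline{Case 1: $\alpha(p-2)\ge0$.}
On $(z_{i+1},z_i)$ we have
\[
S'=(p-2)t^{p-3}Y+c\,t^{p-2}\big(2\kappa^p-p\kappa^2y^{p-2}\big).
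\]
Hence, by \eqref{jen},
\[
\alpha S'\ge c\,\alpha\,t^{p-2}\big[(p-2)y^p+2\kappa^p-p\kappa^2y^{p-2}\big].
\]
By the weighted arithmetic--geometric mean inequality, the bracket is nonnegative for $p\ge2$ and nonpositive for $p\le2$. Thus $\alpha S'\ge0$. It follows that $d_{i+1}<d_i$, which contradicts \eqref{sign}.

\medskip\noindent\underline{Case 2: $\alpha>0$ and $p<2$.}
Inequalities \eqref{jen} and \eqref{young} give $S\ge0$. Hence $e_i\le d_i\le0$, and $e_j<0$ for $j>i$. Let $\mu=\max_{j>i}D_j/F_j\ge0$. Since $x\mapsto x^{p-1}$ is concave,
\[
\sum_{l\ge j}(z_l-z_{l+1})\kappa_l^{p-1}\le z_j^{2-p}v_j^{p-1}.
\]
Recalling that $G_l/F_l=\kappa_l^{p-1}$, we deduce that for $j>i$
\[
S(z_j)\le z_j^{p-2}\sum_{l\ge j}(z_l-z_{l+1})\frac{D_l}{F_l}\le\mu z_j^{p-1}.
\]
Since $D_i=0$, it follows that
\[
D_j<\mu\alpha\sum_{i<l\le j}\ell_lz_l^{p-1}\le\mu F_j\qquad\text{for every }j>i .
\]
This contradicts the definition of $\mu$.

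\medskip\noindent\underline{Case 3: $\alpha<0$ and $p>2$.}
Put $y_j=v_j/z_j$. We first prove that $y_j\ge\kappa_j$ for all $j$. Note that $y_n=\kappa_n$, and that
\begin{gather}
v_j-\kappa_jz_j=v_{j+1}-\kappa_jz_{j+1},\label{A}\\
F_j\big(y_j^{p-1}-\kappa_j^{p-1}\big)=F_{j-1}\big(y_j^{p-1}-\kappa_{j-1}^{p-1}\big)+\ell_j\big(f_jy_j^{p-1}-1\big).\label{B}
\end{gather}
Here and below, terms containing $F_0$ are zero.

Suppose that $j$ is the first index with $y_j<\kappa_j$. By \eqref{A}, the first term on the right of \eqref{B} is nonnegative, so $f_jy_j^{p-1}<1$. Again by \eqref{A}, $y_{j+1}\le y_j<\kappa_j$. Hence $f_{j+1}y_{j+1}^{p-1}<1$, and \eqref{B} gives $y_{j+1}<\kappa_{j+1}$. Iterating, we find $y_n<\kappa_n$, which is false. The claim is proved. By \eqref{A}, it implies that $y(t)\ge\kappa_j$ on $[z_{j+1},z_j]$ for $j<n$.

Next, for $j<n$ and $t\in[z_{j+1},z_j]$, let
\[
\omega_j(t)=1+\alpha V(t)^{p-1}-\kappa_j^{p-1}\big(f_j+\alpha t^{p-1}\big).
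\]
Then $\omega_j'=\alpha(p-1)\kappa_jt^{p-2}(y^{p-2}-\kappa_j^{p-2})\le0$. Moreover, by \eqref{EL} and $f_{j+1}<f_j$,
\[
\ell_j\,\omega_j(z_j)=F_{j-1}\big(\kappa_j^{p-1}-\kappa_{j-1}^{p-1}\big),\qquad
\ell_{j+1}\,\omega_j(z_{j+1})\le F_{j+1}\big(\kappa_{j+1}^{p-1}-\kappa_j^{p-1}\big).
\]
Starting from $\omega_1(z_1)=0$, induction on $j$ shows that $\omega_j\ge0$ and $\kappa_{j+1}\ge\kappa_j$. Together with \eqref{vbd}, this gives on $[z_{i+1},z_i]$
\[
B(t):=p'\kappa\big(1+\alpha V^{p-1}\big)-q\kappa^p\big(f_i+\alpha t^{p-1}\big)=\kappa\big(1+\alpha V^{p-1}+q\,\omega_i\big)\ge0 .
\]
The function $\Theta(t)=\alpha Y(t)-c\,t^{2-p}B(t)$ therefore satisfies, on $(z_{i+1},z_i)$,
\[
\Theta'=c(p-2)t^{1-p}B+c\,\alpha\kappa^2\big(2\kappa^{p-2}-p\,y^{p-2}\big)\ge0 .
\]
Using $f_{i+1}<f_i$ and \eqref{h}, we conclude that
\[
z_{i+1}^{2-p}d_{i+1}<z_{i+1}^{2-p}h_{i+1}+\Theta(z_{i+1})\le z_i^{2-p}h_i+\Theta(z_i)=z_i^{2-p}d_i .
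\]
This contradicts \eqref{sign} once more.
\end{proof}

\section{Comparison results}\label{s4}

For $c\in[s_1,b]$, the chain which discretizes the half-space $H(c)$ is
\[
r(c)_i=\int_{(s_i,s_{i+1})\cap(0,c)}I^{-p'}\di s,\qquad 1\le i\le n .
\]
We write $\bar r=r(b)$. Inequalities between chains are meant componentwise.

\begin{theorem}\label{disc}
Let $r\in\mathcal U$ with $r\le\bar r$, let $f_1>\dots>f_n>0$, and let $\Phi\in\mathcal C$. There is $c\in[s_1,b]$ such that
\[
Q(r(c))\le Q(r),\qquad\int_0^1\Phi(z[r])\di s\le\int_0^1\Phi(z[r(c)])\di s .
\]
\end{theorem}

\begin{proof}
By Proposition \ref{basic}, the function $\rho\mapsto\int\Phi(z[\rho])\di s$ attains its maximum on the compact set $\{0\le\rho\le\bar r,\ Q(\rho)\le Q(r)\}$. Let $\rho$ be a maximizer. If $\rho=0$, then $\rho=r(s_1)$.

Otherwise let $l$ be the last index with $\rho_l>0$. Admissible vectors vanish beyond $l$, so Propositions \ref{deriv} and \ref{key} apply with $l$ in place of $n$. Suppose that $\rho_i<\bar r_i$ for some $i<l$. By Proposition \ref{key} there is $\theta$ with
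\[
\frac{G_i^{p'}}{G_l^{p'}}<\theta<\frac{F_i^qP_i}{F_l^qP_l}.
\]
Increase $\rho_i$ by a small $\varepsilon>0$ and decrease $\rho_l$ by $\theta\varepsilon$. By \eqref{der}, $Q$ decreases and $\int\Phi(z)\di s$ strictly increases, which is impossible. Hence $\rho_i=\bar r_i$ for all $i<l$, that is, $\rho=r(c)$ for some $c\in(s_l,s_{l+1}]$.
\end{proof}

Now let $u$ be a solution in $\Omega$ with datum $f$, and let $b=\gamma_N(\Omega)$. For $0<\delta<b$ define
\[
f^\delta(s)=f^*(s)+|\alpha|\,u^*(s)^{p-1}\chi_{(0,\delta)}(s)+\delta(1+b-s),\qquad0<s<b .
\]
This function is positive and strictly decreasing, and $f^\delta\to f^*$ in $L^{p'}(0,b)$ as $\delta\to0$. Given a partition, the discrete datum $f_i$ will be the mean value of $f^\delta$ on $(s_{i-1},s_i)$. Thus $f_1>\dots>f_n>0$.

\begin{proposition}\label{red}
There are a partition of $[0,b]$, with $s_1=\delta$ and mesh at most $\delta$, and a chain $r\le\bar r$ such that
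\[
Q(r)\le Q_p(\alpha,\Omega),\qquad z[r]=\big(u^*(s_1),\dots,u^*(s_n)\big).
\]
\end{proposition}

\begin{proof}
By \eqref{PS}, $u^*$ is continuous on $(0,b]$ and $u^*(b)=0$. Put $z_i=u^*(s_i)$ and
\[
F_i=\sum_{j\le i}\ell_j\big(f_j+\alpha z_j^{p-1}\big),\qquad\mathcal F(s)=\int_0^s\big(f^*+\alpha(u^*)^{p-1}\big)\di\sigma .
\]
If $[\delta,b]$ is divided finely enough, then
\begin{equation}\label{FF}
\mathcal F(s)\le F_i\qquad\text{for }s\in[s_i,s_{i+1}],\ 1\le i\le n .
\end{equation}
Indeed, the second term of $f^\delta$ compensates for replacing $u^*$ by $z_1$ on $(0,\delta)$. The other errors tend to zero with the mesh of $[\delta,b]$, uniformly in $i$, while the third term of $f^\delta$ adds at least $\delta^2$ to each $F_i$.

Suppose that $z_i>z_{i+1}$, and let $E_i=\{z_{i+1}<|u|<z_i\}$. We test \eqref{weak} with
\[
w=\operatorname{sign}(u)\min\{(|u|-z_{i+1})_+,\,z_i-z_{i+1}\}.
\]
For $z_{i+1}<t<z_i$ the measure of $\{|u|>t\}$ lies in $[s_i,s_{i+1}]$. So the Hardy--Littlewood inequality and \eqref{FF} give
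\begin{equation}\label{layer}
\int_{E_i}|Du|^p\dg\le\int_{z_{i+1}}^{z_i}\Big(\int_{\{|u|>t\}}\big(|f|+\alpha|u|^{p-1}\big)\dg\Big)\di t\le(z_i-z_{i+1})F_i .
\end{equation}
On the other hand, H\"older's inequality and \eqref{PS}, applied to $w$, give
\[
(z_i-z_{i+1})^p\le\bar r_i^{\,p-1}\int_{s_i}^{s_{i+1}}I^p|(u^*)'|^p\di s\le\bar r_i^{\,p-1}\int_{E_i}|Du|^p\dg .
\]
Hence $F_i>0$, and $r_i:=(z_i-z_{i+1})F_i^{-q}\le\bar r_i$. If $z_i=z_{i+1}$ we put $r_i=0$. With these definitions $z$ solves \eqref{EL}.

It remains to estimate $Q(r)$. It suffices to consider admissible vectors $\psi$ which are nonincreasing and such that $t\mapsto\alpha t^p+pt$ is nondecreasing on $[0,\psi_1]$. For $\alpha\ge0$ this is seen by replacing the increments of $\psi$ with their absolute values. For $\alpha<0$ one takes $\psi=v$ and uses \eqref{vbd}.

Let $g$ be piecewise affine, with $g(z_i)=\psi_i$ for $1\le i\le n+1$, and constant on $[z_1,\infty)$. Then $g(|u|)\in W^{1,p}_0(\Omega,\phi_N)$, and its rearrangement satisfies $\psi\le g(u^*)\le\psi_1$. By \eqref{layer},
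\[
\int_\Omega|Dg(|u|)|^p\dg\le\sum_{r_i>0}\frac{(\psi_i-\psi_{i+1})^p}{(z_i-z_{i+1})^{p-1}}F_i=\mathcal E_r(\psi).
\]
Using $g(|u|)$ in \eqref{Q}, we obtain $J_{r,1}(\psi)\le Q_p(\alpha,\Omega)$. Thus $Q(r)\le Q_p(\alpha,\Omega)$, and $z=z[r]$ by Proposition \ref{basic}.
\end{proof}

\begin{proposition}\label{lim}
For each $\delta$ take the partition of Proposition \ref{red} and a number $c_\delta\in[\delta,b]$ such that $Q(r(c_\delta))\le Q_p(\alpha,H)$. Then, along a sequence $\delta\to0$, the step functions $z^\delta=z[r(c_\delta)]$ converge in $L^p(0,1)$ to a function $z\le\bar u^*$.
\end{proposition}

\begin{proof}
We may assume that $c_\delta\to c\in[0,b]$. Let $\psi\in X_c$ have a bounded derivative with compact support in $(0,c)$. Such functions are dense in $X_c$. For small $\delta$ the vector $\psi^\delta=(\psi(s_i))_i$ is admissible for $r(c_\delta)$, and $\mathcal E_{r(c_\delta)}(\psi^\delta)\le\mathcal E(\psi)$ by H\"older's inequality. Also $\psi^\delta\to\psi$ uniformly. Therefore
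\begin{equation}\label{liminf}
\liminf_{\delta\to0}\,\max J_{r(c_\delta),f}\ \ge\ \sup_{\psi\in X_c}\Big(-\mathcal E(\psi)+\int_0^1\big(\alpha|\psi|^p+pf^*\psi\big)\di s\Big).
\end{equation}
The same argument with the datum $1$ gives $Q_p(\alpha,H(c))\le Q_p(\alpha,H)$. So $c\le a$, by Proposition \ref{known}.

Choose $a'\in(a,1)$ with $\lambda_1(H(a'))>\alpha$. For small $\delta$ we have $c_\delta<a'$. Let $\hat z^\delta\in X_{c_\delta}$ be the function which equals $z^\delta_i$ at $s_i$, is constant on $(0,s_1)$, and has derivative proportional to $I^{-p'}$ on each interval $(s_i,s_{i+1})\cap(0,c_\delta)$. Then $0\le z^\delta\le\hat z^\delta$, and by \eqref{EL}
\[
\mathcal E(\hat z^\delta)=\mathcal E_{r(c_\delta)}(z^\delta)=\int_0^b\big(\alpha(z^\delta)^p+f^\delta z^\delta\big)\di s .
\]
Since $\lambda_1(H(a'))>\max\{\alpha,0\}$, the functions $\hat z^\delta$ are bounded in $X_{a'}$. A subsequence converges weakly in $X_{a'}$, strongly in $L^p$ and locally uniformly to some $z\in X_c$. As the mesh tends to zero, $z^\delta\to z$ pointwise, and hence in $L^p$ by dominated convergence.

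By lower semicontinuity of $\mathcal E$, the function $z\ge0$ attains the supremum in \eqref{liminf}. Thus $z(k(x_1))$ is the maximizer of Proposition \ref{uniq} in $H(c)$ with datum $f^\sharp$. Since $H(c)\subset H$, that proposition gives $z\le\bar u^*$.
\end{proof}

\section{Main result}\label{s5}

\begin{theorem}\label{main}
Let $p>1$, let $\Omega\subset\R^N$ be a nonempty open set with $\gamma_N(\Omega)<1$, and let $\alpha<\lambda_1(\Omega)$. Let $H\subset\Omega^\sharp$ be the half-space with $Q_p(\alpha,H)=Q_p(\alpha,\Omega)$. Let $f\in L^{p'}(\Omega,\phi_N)$, let $u$ be a solution in $\Omega$ with datum $f$ in the sense of \eqref{weak}, and let $\bar u$ be the solution of \eqref{P} in $H$ with datum $f^\sharp$. With $m_0$ as in \eqref{m0}, the following statements hold.
\begin{itemize}
\item[\rm(a)] For every $m\ge m_0$ and every $s\in(0,1]$,
\[
\int_0^s(u^*)^m\di\sigma\le\int_0^s(\bar u^*)^m\di\sigma .
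\]
\item[\rm(b)] Suppose that $f\not\equiv0$ and that $\int_\Omega|u|^m\dg=\int_H\bar u^m\dg<\infty$ for some $m>m_0$. Then, after an orthogonal transformation, $|u|=\bar u$, $\Omega\subset H$, and $H\setminus\Omega$ has zero $p$-capacity.
\end{itemize}
\end{theorem}

\begin{remark}
For $\alpha=0$ the bound is explicit:
\[
\bar u^*(s)=\int_s^aI(\sigma)^{-p'}\Big(\int_0^\sigma f^*\Big)^q\di\sigma,\qquad\text{where}\quad\int_0^a\Big(\frac{\sigma}{I(\sigma)}\Big)^{p'}\di\sigma=\int_\Omega v\dg .
\]
If $m_0=1$, the datum $f\equiv1$ shows that $H$ cannot be replaced by a smaller half-space, whatever $\Omega$ is. The same datum shows that the pointwise inequality $u^*\le\bar u^*$ fails as soon as $\gamma_N(H)<\gamma_N(\Omega)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
\underline{Item (a).} Fix $\Phi\in\mathcal C$. For each $\delta$, apply Theorem \ref{disc} to the chain $r$ given by Proposition \ref{red}. We obtain $c_\delta$ such that
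\[
Q(r(c_\delta))\le Q_p(\alpha,\Omega)=Q_p(\alpha,H),\qquad\int_0^1\Phi(z[r])\di s\le\int_0^1\Phi(z[r(c_\delta)])\di s .
\]
As $\delta\to0$, the step functions $z[r]\le u^*$ converge to $u^*$ pointwise, and hence in $L^p$. Since $m_0<p$, the functional $\int\Phi(\cdot)\di s$ is continuous under $L^p$ convergence of nonnegative functions. Proposition \ref{lim} now gives \eqref{CPhi}, and (a) follows.

\medskip\noindent\underline{Item (b).} Put $U=(u^*)^{m_0}$, $\bar U=(\bar u^*)^{m_0}$ and $\varphi(t)=t^{m/m_0}$. The function $\varphi'(U)$ is nonnegative and nonincreasing. So strict convexity and (a) give
\[
0=\int_0^1\big(\varphi(\bar U)-\varphi(U)\big)\di s\ge\int_0^1\varphi'(U)(\bar U-U)\di s\ge0,
\]
and the first inequality is strict unless $U=\bar U$. Hence $u^*=\bar u^*$. Testing \eqref{weak} with $u$, we find
\[
\int_\Omega|Du|^p\dg\le\int_0^1\big(\alpha(u^*)^p+f^*u^*\big)\di s=\mathcal E(\bar u^*)=\mathcal E(u^*).
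\]
Let $\nu(t)$ and $\operatorname{Per}(t)$ be the Gaussian measure and the Gaussian perimeter of $\{|u|>t\}$. The coarea formula, H\"older's inequality and the isoperimetric inequality give the usual chain
\[
\int_\Omega|Du|^p\dg\ge\int_0^{\sup|u|}\operatorname{Per}(t)^p(-\nu')^{1-p}\di t\ge\int_0^{\sup|u|}I(\nu)^p(-\nu')^{1-p}\di t=\mathcal E(u^*).
\]
Thus $\operatorname{Per}(t)=I(\nu(t))$ for a.e.\ $t$. Equality in the Gaussian isoperimetric inequality holds only for half-spaces, up to null sets \cite{CK}, and nested half-spaces are parallel. So $|u|=u^\sharp=\bar u$ after an orthogonal transformation.

By the weak Harnack inequality \cite{Tr}, the continuous function $\bar u$ is positive in $H$. Hence every $w\in C_0^\infty(H)$ satisfies $|w|\le C|u|$ for some $C$, and therefore belongs to $W^{1,p}_0(\Omega,\phi_N)$. This proves that $W^{1,p}_0(H,\phi_N)\subset W^{1,p}_0(\Omega,\phi_N)$.

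Since $Q_p(\alpha,H)=Q_p(\alpha,\Omega)$, Proposition \ref{uniq} shows that the torsion functions of $H$ and $\Omega$ coincide. The latter is positive in $\Omega$, so $\Omega\subset H$. The two Sobolev spaces are then equal, which means that $H\setminus\Omega$ has zero $p$-capacity.
\end{proof}

To recover \eqref{KJ}, consider for $m_0<m\le p$ the positive constants
\[
\Lambda_m(\Omega)=\min\Big\{\int_\Omega\big(|Dw|^p-\alpha|w|^p\big)\dg:\ w\in W^{1,p}_0(\Omega,\phi_N),\ \|w\|_{L^m(\Omega,\phi_N)}=1\Big\}.
\]
Note that $\Lambda_p=\lambda_1-\alpha$.

\begin{corollary}
For $m_0<m\le p$ we have $\Lambda_m(\Omega)\ge\Lambda_m(H)$. In particular $\lambda_1(\Omega)\ge\lambda_1(H)$. Equality holds if and only if $\Omega$ is a half-space up to a set of zero $p$-capacity.
\end{corollary}

\begin{proof}
A nonnegative minimizer $u$ solves \eqref{P} with $f=\Lambda_m(\Omega)u^{m-1}$. By Theorem \ref{main}(a), $\|\bar u\|_m\ge\|u\|_m=1$. Testing the equation of $\bar u$ with $\bar u$, we get
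\[
\Lambda_m(H)\|\bar u\|_m^p\le\int_Hf^\sharp\bar u\dg\le\Lambda_m(\Omega)\|\bar u\|_m\le\Lambda_m(\Omega)\|\bar u\|_m^p .
\]
Equality forces $\|\bar u\|_m=\|u\|_m$, and then Theorem \ref{main}(b) applies. The converse is clear.
\end{proof}

\section{Optimality of the exponent}\label{s6}

\begin{proposition}
For every $p>1$, every $\alpha\in\R$ and every $m\in(0,m_0)$, there are $\Omega$ with $\lambda_1(\Omega)>\alpha$ and $f\ge0$ for which the inequality in Theorem \ref{main}(a) fails for some $s$.
\end{proposition}

\begin{proof}
Suppose first that $m<1$. Take $f\equiv1$ and any $\Omega$ with $\lambda_1(\Omega)>\alpha$ which is not a half-space up to a set of zero $p$-capacity. By \eqref{Q}, $\int u\dg=\int\bar u\dg$. If (a) held with exponent $m$, the proof of (b), with $m$ and $1$ in place of $m_0$ and $m$, would show that $\Omega$ is such a half-space.

Now let $\alpha<0$, $p>2$ and $m<p-1$. The problem in the whole space with datum $\chi_{\{x_1<0\}}$ has a unique solution $w\in W^{1,p}(\R^N,\phi_N)$, which is nonnegative and not constant. Testing with the function $1$ gives $|\alpha|\int w^{p-1}\dg=1/2$. By Jensen's inequality,
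\[
\int_{\R^N}w^m\dg<(2|\alpha|)^{-qm}.
\]
The torsion function $v$ of $H(a)$ satisfies $0\le v\le|\alpha|^{-q}$, as truncation in \eqref{Q} shows. By Proposition \ref{known}, $\int v\dg\to|\alpha|^{-q}$ as $a\to1$. We can therefore fix $a<1$ such that
\begin{equation}\label{gap}
\int(2^{-q}v)^m\dg>\int_{\R^N}w^m\dg .
\end{equation}
Take $\Omega=H=H(a)$, and let $f_j$ be the characteristic function of $\{x\in H:\sin(2\pi j\,k(x_1)/a)>0\}$. Then $f_j\rightharpoonup1/2$ in $L^{p'}(H,\phi_N)$. By compactness, uniqueness and homogeneity, the corresponding solutions $u_j$ converge to $2^{-q}v$ in $L^p(H,\phi_N)$.

On the other hand, $f_j^\sharp=\chi_{H(a/2)}\le\chi_{\{x_1<0\}}$. The monotonicity argument of Section \ref{s7}, which also applies to $\R^N$ when $\alpha<0$, gives $\bar u\le w$. By \eqref{gap}, $\int u_j^m\dg>\int\bar u^m\dg$ for large $j$.
\end{proof}

\section{Appendix}\label{s7}

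\begin{proof}[Proof of Proposition \ref{uniq}]
Existence follows from coercivity, compactness and the inequality $J(|w|)\ge J(w)$. If $\alpha\le0$, the functional is strictly concave. For $\alpha>0$ we use the convexity of the Dirichlet integral with respect to $w^p$, as in \cite{DS,BK}.

Let $w_1,w_2\ge0$ be maximizers. Their minimum and their maximum are maximizers too, so we may assume that $w_1\le w_2$. The Euler equation gives $\max J=(p-1)\int fw_i\dg$ for $i=1,2$, and hence $fw_1=fw_2$ a.e. The function $w=\big((w_1^p+w_2^p)/2\big)^{1/p}$ satisfies $fw=fw_1$ and
\[
|Dw|^p\le\tfrac12\big(|Dw_1|^p+|Dw_2|^p\big).
\]
By maximality equality holds a.e., which means that $w_1Dw_2=w_2Dw_1$.

Consider $\psi=(w_2-w_1)^p/w_2^{p-1}$, set equal to zero where $w_2=0$. It is a Lipschitz function of $(w_1,w_2)$. On $\{w_2>0\}$, with $\tau=w_1/w_2$, we have
\[
D\psi=(1-\tau)^pDw_2,\qquad D(w_2-w_1)=(1-\tau)Dw_2 .
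\]
Since $f\psi=0$, testing the equation of $w_2$ with $\psi$ gives
\[
\int_\Omega|D(w_2-w_1)|^p\dg=\alpha\int_\Omega(w_2-w_1)^p\dg .
\]
As $\alpha<\lambda_1(\Omega)$, we conclude that $w_1=w_2$.

Finally, let $\Omega_1\subset\Omega_2$ and $f_1\le f_2$, with functionals $J_1,J_2$ and maximizers $w_1,w_2$. Then
\[
J_1(\min\{w_1,w_2\})+J_2(\max\{w_1,w_2\})-J_1(w_1)-J_2(w_2)=p\int(f_2-f_1)(w_1-w_2)_+\dg\ge0 .
\]
So $\max\{w_1,w_2\}$ maximizes $J_2$, and uniqueness gives $w_1\le w_2$.
\end{proof}

\end{document}
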